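\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}

\title{Tverberg partitions from low-dimensional Tverberg sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Tverberg's theorem, Kalai's cascade conjecture, Tukey depth, Reeb graph.}
\subjclass[2020]{Primary 52A37; Secondary 52A35, 55M20.}

\begin{document}

\begin{abstract}
Let $T_r(S)$ be the set of points that lie in the convex hulls of $r$ disjoint subsets of $S\subset\rr^d$. Kalai's cascade conjecture predicts that $(r-1)(d+1)+k+2$ points with $\dim T_r(S)\le k$ have a Tverberg partition into $r+1$ parts. We prove this prediction for $k\le 1$, for every number of parts and in every dimension. We also prove it in $\rr^3$ for all $r$ and $k$. Finally, we show that a cascade condition on the Tukey depth regions forces Tverberg partitions in all dimensions, which strengthens both Tverberg's theorem and a theorem of Schnider.
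\end{abstract}

\maketitle

\section{Introduction}

Tverberg's theorem determines how many points in $\rr^d$ are needed to guarantee a partition into a given number of parts with overlapping convex hulls. The surveys \cite{BK22,BS18} describe its many extensions.

\begin{theorem}[Tverberg 1966 \cite{Tve66}]
Every set of at least $(r-1)(d+1)+1$ points in $\rr^d$ can be split into $r$ parts whose convex hulls have a common point.
\end{theorem}

Such a splitting is a \emph{Tverberg $r$-partition}. We write $T_r(S)$ for the set of all common points of all Tverberg $r$-partitions of $S$. It is a finite union of polytopes, and its dimension is the largest dimension of one of them, with $\dim\emptyset=-1$. Throughout the paper, $S$ may have repeated points.

The number in Tverberg's theorem is optimal for generic sets, but special sets can have Tverberg partitions with fewer points. For two parts, Radon's theorem identifies the reason: $T_1(S)=\conv S$ has smaller dimension than $|S|$ would allow. Kalai proposed that a loss of dimension has the same effect at every level.

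\begin{conjecture}[Kalai's cascade conjecture, 1974 \cite{Kal00,BK22}]\label{conj:cascade}
Every finite set $S\subset\rr^d$ satisfies $\sum_{r\ge 1}\big(\dim T_r(S)+1\big)\ge |S|$.
\end{conjecture}

Bounding each of the first $r-1$ terms by $d+1$ gives the following consequence, which was singled out by Sober\'on \cite{Sob26}. It is the subject of this paper.

\begin{conjecture}\label{conj:step}
Let $r,d\ge 1$ and $k\ge 0$ be integers, and let $S\subset \rr^d$ have at least $(r-1)(d+1)+k+2$ points. If $\dim T_r(S)\le k$, then $T_{r+1}(S)\neq\emptyset$.
\end{conjecture}

The case $r=1$ is Radon's theorem and the case $k\ge d$ is Tverberg's theorem. Kadari proved both conjectures for $d\le 2$ (see \cite{BK22,Sob26}). Work of Reay \cite{Rea79} and Roudneff \cite{Rou01} gives further cases under general position assumptions.

For arbitrary sets, the closest earlier results are those of Sober\'on \cite{Sob26}. He proved Conjecture~\ref{conj:cascade} when $\dim T_2(S)\le 0$, which gives the case $r=2$, $k=0$ of Conjecture~\ref{conj:step}. When $r$ is a prime power, he also derived a weaker conclusion from the hypotheses of Conjecture~\ref{conj:step}, namely that some point belongs to $T_r(S\setminus\{x\})$ for all $x\in S$. That result extends to continuous maps of a simplex.

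Our first result gives the full conclusion for $k=0$ and $k=1$, with no restriction on $r$, on $d$, or on the position of the points.

\begin{theorem}\label{thm:main}
Let $r,d$ be positive integers, let $k\in\{0,1\}$, and let $S\subset\rr^d$ have at least $(r-1)(d+1)+k+2$ points. If $\dim T_r(S)\le k$, then $S$ has a Tverberg $(r+1)$-partition.
\end{theorem}

The number of points is optimal. The statement is false for continuous maps, already for $r=d=2$ and $k=0$.

Our other results involve the region of Tukey depth at least $r$,
\[
D_r(S)=\bigcap_{R\subset S,\ |R|\le r-1}\conv(S\setminus R).
\]
This is a convex polytope containing $T_r(S)$.

\begin{theorem}\label{thm:three}
Conjecture~\ref{conj:step} holds in $\rr^3$ for all $r$ and $k$. More generally, it holds in any dimension for all sets with $\dim D_r(S)\le\max\{3,k+1\}$.
\end{theorem}

Schnider \cite{Sch23} proved the inequality of Conjecture~\ref{conj:cascade} with $D_r(S)$ in place of $T_r(S)$. His theorem turns a loss of dimension into a point of large Tukey depth. We show that it yields a Tverberg partition.

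\begin{theorem}\label{thm:tukey}
Let $S\subset\rr^d$ be finite and let $r$ be a positive integer. If
\[
|S|>\sum_{j=1}^{r}\big(\dim D_j(S)+1\big),
\]
then $S$ has a Tverberg $(r+1)$-partition.
\end{theorem}

Replacing the conclusion by $D_{r+1}(S)\ne\emptyset$ gives Schnider's inequality. Replacing each summand by $d+1$ gives Tverberg's theorem, which our proof uses. We do not settle Conjecture~\ref{conj:step} in the remaining range $2\le k\le\dim D_r(S)-2$, and we make no claim about the full inequality of Conjecture~\ref{conj:cascade}.

To prove Theorem~\ref{thm:main}, we walk through the space of Tverberg $r$-partitions, always moving the common point toward the points that are not in use. If there is no Tverberg $(r+1)$-partition, the walk never stops, and if $T_r(S)$ is a graph, it never turns back. This produces a one-dimensional homology class, which we show cannot exist. No group action is involved, so $r$ need not be a prime power. We encode partitions with the tensor construction of Sarkaria \cite{Sar92} and B\'ar\'any--Onn \cite{BO97}. The idea of studying the fibers of the map from partitions to Tverberg points comes from \cite{Sob26}.

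Section~\ref{sec:radon} explains the idea for $r=2$, and Section~\ref{sec:prelim} contains the topological tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:tight} treats the case $k=d-1$, which is needed for Theorem~\ref{thm:three}. Theorems~\ref{thm:three} and~\ref{thm:tukey} are proved in Section~\ref{sec:tukey}, and Section~\ref{sec:remarks} has examples and open problems.

\section{Radon partitions}\label{sec:radon}

This section is only motivation and is not used later. Let $S=\{x_1,\dots,x_n\}$ and $v_i=(x_i,1)\in\rr^{d+1}$. A Radon partition with coefficients is a non-zero vector $\alpha$ with $\sum\alpha_iv_i=0$, taken up to positive scaling. Its Radon point $p$ is determined by the condition that $\sum|\alpha_i|v_i$ is a multiple of $(p,1)$. These partitions form a sphere of dimension at least $n-d-2$. If $n\ge d+4$, this sphere has no first cohomology.

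Now let $U=\{i:\alpha_i=0\}$, and let $\beta$ be a dependence that is not identically zero on $U$. For small $\varepsilon>0$,
\[
\frac12\sum_i|\alpha_i+\varepsilon\beta_i|\,v_i+\frac12\sum_i|\alpha_i-\varepsilon\beta_i|\,v_i
=\sum_i|\alpha_i|\,v_i+\varepsilon\sum_{i\in U}|\beta_i|\,v_i .
\]
Thus, if an affine function vanishes at $p$ and is positive at the unused points, it is positive at one of the two perturbed Radon points.

The vanishing of the first cohomology and the possibility of moving toward the unused points are the two facts behind Theorem~\ref{thm:main}. For $r\ge3$ the partitions need not form a manifold, and a perturbation need not have an opposite. We recover both facts from a covering argument.

\section{Topological preliminaries and notation}\label{sec:prelim}

In this section and the next we assume $r\ge2$ and write
\[
S=\{x_1,\dots,x_n\},\qquad v_i=(x_i,1)\in\rr^{d+1},\qquad \eta=n-(r-1)(d+1).
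\]

Let $Z$ be the set of non-negative $n\times r$ matrices $a=(a_{ij})$ that have at most one non-zero entry in each row and satisfy
\[
\sum_i a_{i1}v_i=\dots=\sum_i a_{ir}v_i=(p,1)
\]
for some $p\in\rr^d$. We write $\rho(a)=p$. Then $\rho(Z)=T_r(S)$.

The space $Z$ is a polytopal complex. The relative interior of a face consists of all matrices of $Z$ with a given support, and the face itself consists of those whose support is contained in the given one. The map $\rho$ is affine on each face. Let $U(a)$ be the set of indices of the zero rows of $a$. For a face $P$, let $U(P)=U(a)$, where $a$ is any point in the relative interior of $P$. Then $U(P)\subset U(a)$ for all $a\in P$. The unused points can serve as an additional part, so
\begin{equation}\label{eq:free}
T_{r+1}(S)=\emptyset\quad\Longrightarrow\quad \rho(a)\notin\conv\{x_i:i\in U(a)\}\ \text{ for all }a\in Z.
\end{equation}

Let $W=\rr^r/\langle(1,\dots,1)\rangle$, and let $Y\subset W$ be the union of the $r$ rays spanned by the images of the coordinate vectors. Each element of $Y$ has a unique non-negative representative in $\rr^r$ with at most one non-zero entry. If $w$ is a real $n\times r$ matrix whose rows have images $\bar w_1,\dots,\bar w_n\in W$, then
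\begin{equation}\label{eq:tensor}
\sum_i v_i\otimes\bar w_i=0\quad\Longleftrightarrow\quad \sum_i w_{ij}v_i\ \text{ does not depend on }j.
\end{equation}
This condition consists of $(r-1)(d+1)$ linear equations.

The next lemma is an elementary instance of the higher convexity of complements of tropical complete intersections; compare \cite{NS16}.

\begin{lemma}\label{lem:cover}
Let $L$ be a real vector space of dimension $M$ with unit sphere $\mathbb S$, and let $\pi_1,\dots,\pi_u:L\to W$ be linear maps. Put
\[
C=\{x\in L:\pi_i(x)\in Y\text{ for all }i\},\qquad m=M-(r-2)u.
\]
\begin{enumerate}
\item If $m\ge1$, then for each linear functional $\varphi$ on $L$ there is a non-zero $x\in C$ with $\varphi(x)\ge0$.
\item If $m\ge3$, then $H^1(C\cap\mathbb S;\zz)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are clear if $C=L$, so assume $C\ne L$. Then $(r-2)u\ge 1$, and hence $M\ge 2$. For $I\subset[r]$ with $2\le|I|\le r-1$, consider the open convex cone
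\[
O_I=\{z\in W: z_j>z_l\text{ for all }j\in I,\ l\notin I\}.
\]
An element of $W$ lies outside $Y$ exactly when at least two of its coordinates exceed the smallest one. Hence the union of the sets $O_I$ is $W\setminus Y$. A point lies in at most one $O_I$ for each value of $|I|$, so it lies in at most $r-2$ of them.

The open convex sets $\pi_i^{-1}(O_I)$ therefore have union $L\setminus C$, and no point lies in more than $(r-2)u=M-m$ of them. For a convex set $Q\subset L$, let $N(Q)$ be the nerve of their intersections with $Q$. By the nerve theorem,
\[
N(Q)\simeq Q\setminus C,\qquad\text{and}\qquad \dim N(Q)\le M-m-1.
\]

For (1) we may assume $\varphi\ne0$. Let $H=\{\varphi=0\}$ and $H^+=\{\varphi\ge0\}$, and suppose that $C\cap H^+=\{0\}$. Then $N(H)\simeq H\setminus\{0\}\simeq S^{M-2}$, so $N(H)$ carries a non-zero reduced $(M-2)$-cycle. The complex $N(H^+)$ contains $N(H)$ and has dimension at most $M-2$, so this cycle is not a boundary in $N(H^+)$. This is impossible, since $N(H^+)\simeq H^+\setminus\{0\}$ is contractible.

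For (2), the polyhedron $C\cap\mathbb S$ is non-empty by (1), and Alexander duality gives
\[
H^1(C\cap\mathbb S;\zz)\cong\widetilde H_{M-3}(\mathbb S\setminus C;\zz)\cong\widetilde H_{M-3}(N(L);\zz).
\]
The last group vanishes because $\dim N(L)\le M-4$.
\end{proof}

We apply the lemma first to the whole space $Z$. Wdowinski \cite{Wdo25} proved that the reconfiguration graph of Tverberg partitions is connected when $\eta\ge2$, as part of a study of higher connectedness in reconfiguration problems. The following statement belongs to the same circle of results, and we include a short proof of the form we need.

\begin{lemma}\label{lem:global}
If $\eta\ge3$, then $H^1(Z;\zz)=0$.
\end{lemma}

\begin{proof}
Let $L=\{(z_1,\dots,z_n)\in W^n:\sum v_i\otimes z_i=0\}$ and $\pi_i(z)=z_i$. Then $M\ge(r-1)(n-d-1)$ and $u=n$, so $m\ge\eta\ge 3$. By \eqref{eq:tensor}, the map that sends a matrix to the images of its rows identifies the cone over $Z$ with $C$. Hence $Z$ is homeomorphic to $C\cap\mathbb S$, and Lemma~\ref{lem:cover}(2) applies.
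\end{proof}

The second application is local. It replaces the averaging identity of Section~\ref{sec:radon}.

\begin{lemma}\label{lem:local}
Let $P$ be a non-empty face of $Z$ with $\dim P\le\eta-2$. Let $h$ be an affine function on $\rr^d$ that vanishes on $\rho(P)$ and satisfies $h(x_i)>0$ for all $i\in U(P)$. Then some face of $Z$ contains both $P$ and a point $a'$ with $h(\rho(a'))>0$.
\end{lemma}

\begin{proof}
Fix $a$ in the relative interior of $P$, and put $U=U(P)$ and $u=|U|$. For $i\notin U$, let $j(i)$ be the column in which the $i$-th row of $a$ is positive. Denote by $\bar e_j\in W$ the image of the $j$-th coordinate vector, and define
\[
L_0=\Big\{(t,z)\in\rr^{[n]\setminus U}\times W^U:\ \sum_{i\notin U}v_i\otimes t_i\bar e_{j(i)}+\sum_{i\in U}v_i\otimes z_i=0\Big\}.
\]
Counting variables and equations gives
\[
\dim L_0\ge(n-u)+(r-1)u-(r-1)(d+1)=\eta+(r-2)u.
\]

Let $E\subset L_0$ be the subspace given by $z=0$. By \eqref{eq:tensor}, the non-negative vectors of $E$ form the cone over $P$. This cone contains the strictly positive vector corresponding to $a$, so $\dim E=\dim P+1\le\eta-1$. Let $L$ be a linear complement of $E$ in $L_0$. Then $\dim L\ge(r-2)u+1$.

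Apply Lemma~\ref{lem:cover}(1) to $L$, the maps $(t,z)\mapsto z_i$ for $i\in U$, and the functional $\varphi(t,z)=\sum_{i\notin U}t_ih(x_i)$. We obtain a non-zero $(t,z)\in L$ with $\varphi(t,z)\ge0$ and with all $z_i$ in $Y$. Since $L\cap E=\{0\}$, some $z_i$ is non-zero.

Form an $n\times r$ matrix $w$ as follows. For $i\notin U$, its $i$-th row has the entry $t_i$ in column $j(i)$ and zeros elsewhere. For $i\in U$, its $i$-th row is the non-negative representative of $z_i$ with at most one non-zero entry. For small $\varepsilon>0$, the matrix $a+\varepsilon w$ is non-negative, has at most one non-zero entry in each row, and satisfies \eqref{eq:tensor}. Hence $a+\varepsilon w=\lambda a'$ for some $\lambda>0$ and $a'\in Z$. The support of $a'$ contains that of $a$, so $a'$ lies in a face containing $P$.

Each column of a matrix in $Z$ expresses its image under $\rho$ as a convex combination of the $x_i$. Since $h(\rho(a))=0$, we get
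\[
r\lambda\,h(\rho(a'))=\sum_{i,j}(a_{ij}+\varepsilon w_{ij})h(x_i)
=\varepsilon\,\varphi(t,z)+\varepsilon\sum_{i\in U}\sum_j w_{ij}h(x_i)>0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r=1$ the statement is Radon's theorem, so let $r\ge2$. We have $\eta\ge k+2\ge2$, and $Z\ne\emptyset$ by Tverberg's theorem. Suppose that $T_{r+1}(S)=\emptyset$.

By \eqref{eq:free}, for each vertex $a$ of $Z$ we can choose an affine function $h_a$ with
\[
h_a(\rho(a))=0,\qquad h_a(x_i)>0\quad\text{for all }i\in U(a).
\]
Lemma~\ref{lem:local} shows that $a$ is a vertex of a face on which $h_a\circ\rho$ takes a positive value. Therefore $h_a\circ\rho$ increases along some edge of that face starting at $a$. Choose such an edge and call its other endpoint $a^+$. Thus
\begin{equation}\label{eq:forward}
h_a(\rho(a^+))>0.
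\end{equation}
In particular, $T_r(S)$ contains a segment of positive length. This is a contradiction if $k=0$. From now on $k=1$, so $\eta\ge3$ and $\dim T_r(S)=1$.

\begin{claim}\label{claim:back}
If $a$ is a vertex of $Z$ and $b=a^+$, then $h_b(\rho(a))<0$.
\end{claim}

\begin{proof}
Let $P$ be the edge $[a,b]$, and let $\ell$ be the line through $\rho(a)$ and $\rho(b)$. We first show that $\ell$ meets $\conv\{x_i:i\in U(P)\}$. If it does not, there is an affine function $h$ that vanishes on $\ell$ and is positive at these points. Since $\dim P=1\le\eta-2$, Lemma~\ref{lem:local} gives a face whose image contains both the segment $\rho(P)$ and a point outside $\ell$. This image is convex, so it has dimension at least two, contrary to $\dim T_r(S)=1$.

Choose $q\in\ell\cap\conv\{x_i:i\in U(P)\}$. Since $U(P)\subset U(a)\cap U(b)$, we have
\[
h_a(q)>0\qquad\text{and}\qquad h_b(q)>0.
\]
The first inequality and \eqref{eq:forward} place $q$ on the ray from $\rho(a)$ through $\rho(b)$. By \eqref{eq:free}, the point $q$ is not on the segment $\rho(P)$. Hence $\rho(b)$ lies strictly between $\rho(a)$ and $q$. As $h_b$ vanishes at $\rho(b)$ and is positive at $q$, it is negative at $\rho(a)$.
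\end{proof}

There are finitely many vertices, so iterating $a\mapsto a^+$ leads to a cycle $a_0,a_1,\dots,a_N=a_0$ with $a_{s+1}=a_s^+$. Its edges form a closed path $\gamma:S^1\to Z$. The composition $\rho\circ\gamma$ is injective on each edge. By \eqref{eq:forward} and Claim~\ref{claim:back},
\[
h_{a_s}(\rho(a_{s-1}))<0=h_{a_s}(\rho(a_s))<h_{a_s}(\rho(a_{s+1})),
\]
with indices modulo $N$. Hence $\rho\circ\gamma$ is also injective near each vertex, and so it is locally injective.

The graph $T_r(S)$ may contain cycles, so we pass to the Reeb graph of $\rho$. Let $G$ be the space obtained from $Z$ by collapsing each connected component of each fiber of $\rho$ to a point, and let $g:Z\to G$ be the quotient map.

\begin{claim}\label{claim:forest}
The space $G$ is a finite graph without cycles.
\end{claim}

\begin{proof}
Triangulate $Z$ and $T_r(S)$ so that $\rho$ is simplicial. Over each open edge of $T_r(S)$, the map $\rho$ is the projection of a product. Thus $G$ is a finite graph. Its vertices are the components of the preimages of vertices, and its edges are the components of the preimages of open edges.

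Each edge of $G$ is the image of an edge of the triangulation of $Z$, and the preimage of each vertex of $G$ is a connected subcomplex. Given a cycle of $G$, we can therefore lift its edges and join consecutive lifts inside these subcomplexes. This shows that $g_*:H_1(Z;\zz)\to H_1(G;\zz)$ is surjective. If $G$ had a cycle, $H_1(Z;\zz)$ would map onto $\zz$, contradicting Lemma~\ref{lem:global}.
\end{proof}

Since $\rho$ factors through $g$, the closed path $g\circ\gamma$ is locally injective. A forest has no locally injective closed path, so this contradicts Claim~\ref{claim:forest}. Therefore $T_{r+1}(S)\ne\emptyset$.
\end{proof}

\section{The case $k=d-1$}\label{sec:tight}

In $\rr^3$, the only value of $k$ not covered by Theorem~\ref{thm:main} or by Tverberg's theorem is $k=2$. We treat it with a degree argument that works for $k=d-1$ in every dimension. The determinants used as weights play the role of the multiplicities in the push-forward of a tropical cycle \cite{ST08}. We also use Horn's theorem \cite{Hor55}: a finite family of vectors splits into $r$ linearly independent subfamilies provided that every subfamily of rank $t$ has at most $rt$ members.

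\begin{lemma}\label{lem:tight}
Let $r,d\ge1$, and let $S\subset\rr^d$ have $n=r(d+1)$ points. If $T_{r+1}(S)=\emptyset$, then $\dim T_r(S)=d$.
\end{lemma}

\begin{proof}
Let $K$ be the set of non-negative matrices with rows $1,\dots,n$ and columns $0,1,\dots,r$ that have at most one non-zero entry in each row and total sum $1$. This is a simplicial complex of dimension $n-1$, with one facet $[\chi]$ for each map $\chi:[n]\to\{0,\dots,r\}$. We orient the facets by the order of the rows. For $a\in K$, put $s_j(a)=\sum_i a_{ij}v_i$ and
\[
\Theta(a)=(s_1-s_0,\ s_2-s_1,\ \dots,\ s_r-s_{r-1})\in(\rr^{d+1})^r=\rr^n.
\]
Since $T_{r+1}(S)=\emptyset$, the map $\Theta$ has no zeros. It is linear on faces and sends the vertex $(i,j)$ to $v_i\otimes u_j$, where $u_0,\dots,u_r\in\rr^r$ sum to zero and $u_1,\dots,u_r$ form a basis. Define
\[
\delta(\chi)=\det\big(v_1\otimes u_{\chi(1)},\dots,v_n\otimes u_{\chi(n)}\big),
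\qquad c=\sum_\chi\delta(\chi)[\chi].
\]
The real chain $c$ is a cycle, because the determinant is multilinear and $\sum u_j=0$.

If $\chi$ does not take the value $0$, then $\delta(\chi)\ne0$ exactly when each of the $r$ families $\{v_i:\chi(i)=j\}$ is a basis of $\rr^{d+1}$. Such a map $\chi$ exists. Indeed, if $rt+1$ of the $v_i$ had rank $t$, then Tverberg's theorem in dimension $t-1$ would give $T_{r+1}(S)\neq\emptyset$. Horn's theorem therefore splits the $r(d+1)$ vectors into $r$ independent families, and these must be bases.

Let $K'$ be the union of the facets with $\delta(\chi)\ne0$. Integrate the solid angle form of $\rr^n\setminus\{0\}$ over $\Theta_*c$. Each facet of $K'$ contributes $|\delta(\chi)|$ times the solid angle of its image, so the integral is positive. Consequently, $\Theta:K'\to\rr^n\setminus\{0\}$ is not null-homotopic.

Let $X=\{a\in K':s_1(a)=\dots=s_r(a)\}$. For $a\in X$, let $U(a)$ be the set of rows that vanish in the columns $1,\dots,r$. Suppose that $U(a)=\emptyset$ for some $a\in X$. Then $a$ is interior to a facet $[\chi]$ of $K'$ for which $\chi$ omits the value $0$. This gives $r$ disjoint subsets of $S$ spanning $d$-simplices with a common interior point, and the lemma follows.

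It remains to rule out that $U(a)\ne\emptyset$ for all $a\in X$. For each $a\in X$ there is a vector $y\in\rr^{d+1}$ with
\begin{equation}\label{eq:cert}
\langle y,s_1(a)-s_0(a)\rangle>0,\qquad \langle y,v_i\rangle<0\quad\text{for all }i\in U(a).
\end{equation}
If $s_1(a)=0$, take $y=-e_{d+1}$. Otherwise, $s_1(a)$ is a positive multiple of $(p,1)$ for a point $p$ outside $\conv\{x_i:i\in U(a)\}$. Separation gives a vector $y$ with $\langle y,s_1(a)\rangle>0>\langle y,v_i\rangle$ for all $i\in U(a)$. It satisfies \eqref{eq:cert}, since $s_0(a)$ is a non-negative combination of these $v_i$.

The conditions \eqref{eq:cert} are convex in $y$. A solution for $a$ is also a solution for all nearby $a'\in X$, as $U(a')\subset U(a)$. A partition of unity thus gives a continuous solution $y:X\to\rr^{d+1}$, which we extend continuously to $K'$. For $0\le t\le1$, set
\[
\Theta_t=\big((1-t)(s_1-s_0)+ty,\ s_2-s_1,\ \dots,\ s_r-s_{r-1}\big).
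\]
Outside $X$, one of the last $r-1$ components is non-zero. On $X$, the first component has positive inner product with $y$. Hence $\Theta_t$ is a homotopy in $\rr^n\setminus\{0\}$.

The map $\Theta_1$ misses the ray spanned by $(e_{d+1},0,\dots,0)$. Otherwise, some $a\in X$ would have $\langle y(a),v_i\rangle\ge0$ for all $i$, contradicting \eqref{eq:cert} and $U(a)\ne\emptyset$. The complement of a closed ray in $\rr^n$ is contractible, so $\Theta$ is null-homotopic on $K'$, a contradiction.
\end{proof}

\section{Proofs of Theorems~\ref{thm:three} and~\ref{thm:tukey}}\label{sec:tukey}

Both theorems use the following reduction. When $D_s(S)$ is flat, we can lower the dimension at a cost of only $s-1$ points per dimension.

\begin{lemma}\label{lem:reduce}
Let $S\subset\rr^d$ be finite, and suppose that $0\le\dim D_s(S)<d$. Then there are an affine subspace $F$ of some codimension $b\ge1$ and a finite family $S'\subset F$ such that $|S'|\ge|S|-b(s-1)$ and
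\[
T_j(S')\subset T_j(S),\qquad D_j(S')\subset D_j(S)\qquad\text{for all }j.
\]
\end{lemma}

\begin{proof}
By its definition, $D_s(S)$ is an intersection of finitely many closed half-spaces, each of which misses at most $s-1$ points of $S$. Translate so that $0\in D_s(S)$. The half-spaces with $0$ on their boundary have the form $\{\varphi\le0\}$, with $\varphi$ linear and non-zero. No vector makes all of these functionals negative, because $D_s(S)$ has empty interior. By Gordan's theorem of the alternative, they have a non-trivial non-negative dependence.

Choose such a dependence with minimal support. After rescaling, we have functionals $\varphi_0,\dots,\varphi_b$ that span a space of dimension $b\ge1$ and satisfy
\[
\varphi_0+\dots+\varphi_b=0.
\]
Each of them is positive on at most $s-1$ points of $S$. Let $F$ be their common kernel. For $0\le l\le b$, let
\[
A_l=\{x\in S\setminus F:\varphi_i(x)\le0\text{ for all }i\ne l\}.
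\]
The functional $\varphi_l$ is positive on $A_l$, so these sets are pairwise disjoint. Each has at least $m=\max\{0,\ |S\setminus F|-b(s-1)\}$ points.

For any choice of $z_0\in A_0,\dots,z_b\in A_b$, the set $\conv\{z_0,\dots,z_b\}$ meets $F$. To see this, note that the matrix $B=(\varphi_i(z_l))_{i,l}$ has zero column sums and non-positive entries off the diagonal. For small $\varepsilon>0$, the matrix $I-\varepsilon B$ is column stochastic, so it fixes a probability vector $\mu$. Then $B\mu=0$, which says that $\sum\mu_lz_l\in F$.

Take $m$ pairwise disjoint choices of this kind, and a point of $F$ in the convex hull of each. Let $S'$ consist of these $m$ points together with $S\cap F$. Then $|S'|\ge|S|-b(s-1)$. The points of $S'$ are convex combinations of pairwise disjoint subsets of $S$, which gives $T_j(S')\subset T_j(S)$. Deleting at most $j-1$ points of $S$ affects at most $j-1$ of these subsets, which gives $D_j(S')\subset D_j(S)$.
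\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $|S|\ge(r-1)(d+1)+k+2$, and suppose that $\dim T_r(S)\le k$ and $\dim D_r(S)\le\max\{3,k+1\}$. By Theorem~\ref{thm:main} we may assume $k\ge2$, so that $\dim D_r(S)\le k+1$. We fix $r$ and $k$ and use induction on $d\ge0$.

If $d\le k$, then $|S|\ge r(d+1)+1$ and Tverberg's theorem applies. If $d=k+1$, then $|S|\ge r(d+1)$. Any $r(d+1)$ points of $S$ have a set of $r$-Tverberg points of dimension less than $d$, so they have a Tverberg $(r+1)$-partition by Lemma~\ref{lem:tight}.

If $d>k+1$, then $D_r(S)$ has empty interior, and it is non-empty since it contains $T_r(S)$. Lemma~\ref{lem:reduce} with $s=r$ gives a family $S'$ in a space of dimension $d-b<d$ with
\[
|S'|\ge(r-1)(d-b+1)+k+2,\qquad\dim T_r(S')\le k,\qquad\dim D_r(S')\le k+1.
\]
By induction $T_{r+1}(S')\ne\emptyset$, and hence $T_{r+1}(S)\ne\emptyset$.
\end{proof}

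\begin{proof}[Proof of Theorem~\ref{thm:tukey}]
We use induction on $d\ge0$. If $\dim D_j(S)=d$ for all $j\le r$, then $|S|>r(d+1)$ and Tverberg's theorem applies.

Otherwise, let $s\le r$ be the smallest index with $\dim D_s(S)<d$. The hypothesis gives $|S|>(s-1)(d+1)$, so $D_s(S)\supset T_s(S)\ne\emptyset$. In particular, this case does not occur for $d=0$. Let $F$, $b$ and $S'$ be given by Lemma~\ref{lem:reduce}. For $j<s$ we have $\dim D_j(S')\le d-b=\dim D_j(S)-b$, and for $j\ge s$ we have $\dim D_j(S')\le\dim D_j(S)$. Therefore
\[
\sum_{j=1}^r\big(\dim D_j(S')+1\big)\le\sum_{j=1}^r\big(\dim D_j(S)+1\big)-b(s-1)<|S'|.
\]
The induction hypothesis in $F$ gives $T_{r+1}(S')\ne\emptyset$, and hence $T_{r+1}(S)\ne\emptyset$.
\end{proof}

\section{Remarks}\label{sec:remarks}

Our proof of Theorem~\ref{thm:main} uses $k\le1$ in an essential way, since a closed path that never turns back is an obstruction only in a graph. Lemma~\ref{lem:local} holds in all dimensions, however, and it gives a weaker conclusion for every $k$.

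Assume the hypotheses of Conjecture~\ref{conj:step} with $r\ge2$. Let $P$ be a minimal face of $Z$ whose image has the dimension of $T_r(S)$. Then $\rho$ is injective on $P$, so $\dim P\le k\le\eta-2$. As in Claim~\ref{claim:back}, the affine hull of $\rho(P)$ meets the convex hull of the unused points. Thus $S$ has a partition $A_0,A_1,\dots,A_r$ in which $\conv A_0$ meets the \emph{affine hull} of $\bigcap_{j=1}^r\conv A_j$. The first cases that our results leave open are in dimension four.

\begin{problem}
Let $S$ be a set of $5r-1$ points in $\rr^4$ with $\dim T_r(S)\le2$. Must $S$ have a Tverberg $(r+1)$-partition, for every $r$?
\end{problem}

\subsection{Continuous maps}

It is observed in \cite{Sob26} that the topological form of Conjecture~\ref{conj:step} can fail when $r+1$ is not a prime power. In fact it fails for $r=d=2$ and $k=0$. Like the linear example in \cite[Section 7]{Sob26}, the construction is based on a cycle of length five.

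Let $\Gamma$ be a $5$-cycle in the graph of the simplex $\Delta^4$, and identify it with the boundary of a regular pentagon centered at $0\in\rr^2$. Define $f:\Delta^4\to\rr^2$ on the barycentric subdivision. Send the barycenter of each face of $\Gamma$ to the corresponding point of the pentagon, send all other barycenters to $0$, and extend affinely.

The image of a face $\sigma$ lies in the cone over $\sigma\cap\Gamma$ with apex $0$. Hence the images of disjoint faces can meet only at $0$, and the set of Radon points of $f$ is $\{0\}$. A face whose image contains $0$ has at least two vertices, so there are no three pairwise disjoint such faces. Thus $f$ has no Tverberg $3$-partition.

\subsection{On the number of points}

The number $(r-1)(d+1)+k+2$ in Theorem~\ref{thm:main} cannot be lowered, and neither can the corresponding number in $\rr^3$ for any $k\le 3$. Indeed, let $0\le k\le d$, and take $(r-1)(d+1)+k+1$ points with algebraically independent coordinates. The usual dimension count (see \cite{BS18}) shows that the convex hulls of $r$ disjoint subsets meet in dimension at most $k$. Since there are at most $r(d+1)$ points, it also shows that there is no Tverberg $(r+1)$-partition.

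\end{document}
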